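\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\dw}{\omega}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spa}{\operatorname{Sp}_{ap}}
\newcommand{\Spe}{\operatorname{Sp}_{e}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\hull}{\operatorname{hull}}

\begin{document}

\title[Spectra of weighted composition operators]{Spectra of weighted composition operators with arbitrary weights and symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

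\begin{abstract}
We describe the spectrum of a bounded weighted composition operator $f\mapsto g\cdot(f\circ\phi)$ on the Hardy space $H^2(\U)$, with no regularity assumed of $g$ or $\phi$. Let $\phi$ not be an automorphism. If $\phi$ fixes a point $\dw\in\U$, the spectrum consists of a disc and the numbers $g(\dw)\phi'(\dw)^n$. If $\phi$ is of hyperbolic type, the spectrum is a disc. If $\phi$ is of parabolic type, the spectrum has the same polynomial hull as the union of a disc and an explicit family of logarithmic spirals. For quasi-parabolic symbols we find the spectrum exactly and determine which compact sets occur. In the first two cases the essential spectrum is rotation invariant, but it can have annular gaps, even when $g$ is bounded.
\end{abstract}

\maketitle

\section{Introduction}

Write $\U$ for the open unit disc and $H^2(\U)$ for its Hardy space. An analytic selfmap $\phi$ of $\U$ (the \emph{symbol}) and an analytic function $g$ on $\U$ (the \emph{weight}) determine the weighted composition operator
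$$
C_{g,\phi}f=g\cdot(f\circ\phi).
$$
By Littlewood's theorem this operator is bounded on $H^2(\U)$ whenever $g\in H^\infty(\U)$, and it is bounded for many unbounded weights as well. We study its spectrum $\Sp(C_{g,\phi})$ and essential spectrum $\Spe(C_{g,\phi})$, assuming nothing beyond boundedness.

For $g=1$, the classical results are those of Kamowitz \cite{Kam}, Cowen \cite{Cow}, and Cowen and MacCluer \cite{CM1}; see also \cite{B2,CM2,GM}. With a weight present, much is known for compact operators \cite{Gu1} and for automorphic symbols \cite{DGZ,GZ1,Gu2,HLNS,KO}. Far less is known otherwise. Bourdon \cite{B1} found the spectrum for ``essentially linear fractional'' symbols and weights differentiable at the boundary fixed point; his parabolic theorem also needs univalence and an inequality for the Schwarzian derivative. Cowen, Ko, Thompson, and Tian \cite{CKTT} treated symbols whose iterates converge uniformly, with weights continuous at the limit point, and certain quadratic symbols are handled in \cite{Doc}. For symbols with an interior fixed point, Aron and Lindstr\"om \cite{AL} determined the spectrum on spaces with weighted supremum norms, and partial results covering $H^2(\U)$ appear in \cite{GLW}. Recently Gao and Zhou \cite{GZ2} found the spectra of generators of hyperbolic weighted composition semigroups on Bergman spaces, under regularity hypotheses at the contact points.

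The descriptions on $H^2(\U)$ just mentioned, for non-compact operators with non-automorphic symbols, depend on the values of $g$ at finitely many points. This leaves two questions, the second of which is posed in \cite[Section 6]{B1}.
\begin{itemize}
\item[Q1] What is the spectrum of $C_{g,\phi}$ when $g$ and $\phi$ have no boundary regularity?
\item[Q2] How generally do $\Sp(C_{g,\phi})$ and $\Spe(C_{g,\phi})$ coincide?
\end{itemize}

Our answer to Q1 depends on the type of $\phi$, a notion recalled in the next section. Let $W=C_{g,\phi}$ be bounded, with spectral radius $r(W)$ and essential spectral radius $r_e(W)$. Suppose that $\phi$ is not an automorphism, and let $\dw$ be its Denjoy-Wolff point.
\begin{itemize}
\item If $\phi$ is of dilation type, then (Theorem~\ref{DT})
$$
\Sp(W)=\{\lambda:|\lambda|\le r_e(W)\}\cup\{g(\dw)\phi'(\dw)^n:n\ge0\}.
$$
\item If $\phi$ is of hyperbolic type, then (Theorem~\ref{HT})
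$$
\Sp(W)=\{\lambda:|\lambda|\le r(W)\}.
$$
\item If $\phi$ is of parabolic type, transfer it to the right halfplane, where it takes the form $w+p(w)$. Let $\Sigma$ be the set of limits of $g(w_n)e^{-t_np(w_n)}$, where $t_n\ge0$ and $|p(w_n)|/\Re w_n\to0$. Then $\Sp(W)$ has the same polynomial hull as the union of $\Sigma$ and a disc centered at $0$ (Theorem~\ref{PT}). For quasi-parabolic symbols, a class containing the parabolic symbols of \cite{B1}, we have $\Sp(W)=\Sigma$ (Theorem~\ref{QPT}).
\end{itemize}
For completeness we treat automorphic symbols too (Theorem~\ref{AT}). For a general parabolic symbol we do not decide which holes of the set just described belong to the spectrum, and we have no formula for the radius of the disc.

The weight produces effects that the regular cases do not suggest. Every compact union of logarithmic spirals running into $0$ and bounded away from being circles is the spectrum of some $C_{g,\phi}$ (Theorem~\ref{RT}). Thus every compact set starlike about $0$ is a spectrum, and a spectrum may have infinitely many holes. As for Q2, the two spectra coincide for every non-automorphic symbol of hyperbolic type if $|g(\dw)|=\|g\|_\infty$ (Corollary~\ref{HC}). However, a bounded weight can make $W$ behave like a unilateral shift, so that $\Spe(W)$ has an annular gap (Theorem~\ref{GT}).

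Section 2 collects background material. Section 3 contains the two main tools: a positive kernel that makes the points of an orbit almost orthogonal at all scales at once, and a restriction on the Fredholm points of $W$ in the hyperbolic case. In Section 4 we treat symbols of dilation and hyperbolic type, and deduce the corresponding spectra of unweighted composition operators on the Dirichlet space. Section 5 is devoted to parabolic symbols, for which the key step is an extremal problem for approximate eigenfunctions. We close with some questions.

\section{Preliminaries}

General references are \cite{CM2} for composition operators, \cite{Gar} for function theory, and \cite{Con} for Fredholm theory.

\subsection{Weighted composition operators}
Throughout, $W=C_{g,\phi}$ is bounded, $g\not\equiv0$, and $\phi$ is nonconstant; in the excluded cases $W$ has rank at most one. Let $\phi^{[n]}$ be the $n$-th iterate of $\phi$ and put $g_n=\prod_{j<n}g\circ\phi^{[j]}$. Let $K_z$ be the reproducing kernel at $z$, let $k_z=K_z/\|K_z\|$, and let $M_b$ denote multiplication by $b\in H^\infty(\U)$. Then $W^nf=g_n\cdot(f\circ\phi^{[n]})$, and
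\begin{equation}\label{ID}
W^nM_b=M_{b\circ\phi^{[n]}}W^n,\qquad W^{*n}K_z=\overline{g_n(z)}K_{\phi^{[n]}(z)}.
\end{equation}
The following fact is known.

\begin{lemma}\label{NF}
If $\phi$ is not an automorphism, then $0\in\Spe(W)$.
\end{lemma}
\begin{proof}
If $\phi$ is not univalent, there are infinitely many disjoint pairs $\{a,b\}$ with $\phi(a)=\phi(b)$ and $g(a)g(b)\ne0$. Each contributes a combination of $K_a$ and $K_b$ to $\ker W^*$. If $\phi$ is univalent but not onto, there are points $z_j$ with $|z_j|\to1$ and $\phi(z_j)$ convergent in $\U$. Then $k_{z_j}\to0$ weakly and $\|W^*k_{z_j}\|=|\langle g,k_{z_j}\rangle|\,\|K_{\phi(z_j)}\|\to0$.
\end{proof}

\subsection{Type}
Unless $\phi$ is an elliptic automorphism, its iterates converge to its Denjoy-Wolff point $\dw$. We say that $\phi$ is of \emph{dilation type} if $\dw\in\U$, of \emph{hyperbolic type} if $|\dw|=1$ and $\phi'(\dw)<1$, and of \emph{parabolic type} if $|\dw|=1$ and $\phi'(\dw)=1$. We need not distinguish the two kinds of parabolic maps.

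Let $\phi$ be of hyperbolic type. Its orbits approach $\dw$ nontangentially, so $(1-|\phi^{[n]}(z)|)^{1/n}\to\phi'(\dw)$. By Valiron's theorem there is a nonconstant analytic map $\psi$ of $\U$ into the right halfplane $\Pi$ with $\psi\circ\phi=\psi/\phi'(\dw)$; see \cite[Chapter 2]{CM2}. Finally, $r(C_\phi)=\phi'(\dw)^{-1/2}$ for the unweighted operator $C_\phi$ \cite[Theorem 2.1]{Cow}.

\subsection{The halfplane}\label{HP}
Let $T(z)=(1+z)/(1-z)$ and $\Phi=T\circ\phi\circ T^{-1}$. Give $H^2(\Pi)$ the norm for which $K_w(\xi)=1/(\xi+\bar w)$. The map $f\mapsto(f\circ T^{-1})/(w+1)$ is a multiple of a unitary from $H^2(\U)$ onto $H^2(\Pi)$. It carries $W$ to $C_{G,\Phi}$, which we also call $W$, where
$$
G(w)=g(T^{-1}(w))\,\frac{\Phi(w)+1}{w+1}.
$$
With $G_n$ defined like $g_n$, we have
\begin{equation}\label{KG}
|G_n(w)|\left(\frac{\Re w}{\Re\Phi^{[n]}(w)}\right)^{1/2}=\|W^{*n}k_w\|\le\|W\|^n.
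\end{equation}
The hyperbolic distance $d$ on $\Pi$ is given by $\sinh(d(z,w)/2)=|z-w|/(2\sqrt{\Re z\Re w})$. Harnack's inequality says that $H(z)\le e^{d(z,w)}H(w)$ for positive harmonic $H$.

If $\dw=1$, then $\Re\Phi(w)\ge\Re w$ by Julia's lemma. For any selfmap $\Phi$ of $\Pi$ with this property, put
$$
p(w)=\Phi(w)-w,\qquad s(w)=\frac{|p(w)|}{\Re w},\qquad\delta(w)=\frac{\Re p(w)}{\Re w}.
$$
Unless $p$ is an imaginary constant, $\Re p>0$ on $\Pi$.

\begin{lemma}\label{GL}
Let $z,w\in\Pi$.
\begin{itemize}
\item[(a)] $|p(z)-p(w)|\le\sqrt{\delta(z)\delta(w)}\,|z-w|$.
\item[(b)] If $\Re\Phi^{[m]}(z)\le(1+\eta)\Re z$ and $\eta\le1$, then
$$|\Phi^{[m]}(z)-z-mp(z)|\le2\eta m|p(z)|.$$
\item[(c)] $s(z+R\Re z)\le s(z)/(1+R)+\delta(z)$ for $R>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is the Schwarz-Pick lemma for $p$. In (b), put $z_k=\Phi^{[k]}(z)$. Since $\prod_{k<m}(1+\delta(z_k))\le1+\eta$, we have $\sum_{k<m}\delta(z_k)\le\eta$. By (a),
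$$|p(z_{k+1})-p(z_k)|\le\sqrt{\delta(z_k)\delta(z_{k+1})}\,|p(z_k)|.$$
Hence $|p(z_k)-p(z)|\le(e^\eta-1)|p(z)|$ for $k<m$, and we sum over $k$. For (c), Harnack's inequality gives $\delta(z+R\Re z)\le\delta(z)$; now use (a).
\end{proof}

\subsection{Spectral facts}\label{SF}
The approximate point spectrum $\Spa(W)$ contains the boundary of $\Sp(W)$. Off $\Spa(W)$, the operator $W-\lambda$ is injective and semi-Fredholm, with locally constant index. Hence a circle that misses $\Spa(W)$ either lies in $\Sp(W)$ or misses it, and the same is true for $\Spe(W)$. We call a set \emph{circular} if it is invariant under all rotations about $0$.

Suppose that the circle $|\lambda|=r$ misses $\Sp(W)$, and let $P$ be the Riesz projection for the part of the spectrum outside it. Then $\|W^n(I-P)\|=o(r^n)$, and each $f\in\ran P$ can be written $f=W^nf_n$ with $\|f_n\|=o(r^{-n})$.

For a compact set $E$, the polynomial hull $\hull E$ is the union of $E$ and the bounded components of its complement. If $\mu\notin\hull\Sp(W)$, then by Runge's theorem $(W-\mu)^{-1}$ preserves every closed invariant subspace of $W$.

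\section{Some General Results on Circles in the Spectrum}\label{GR}

Multiplying an approximate eigenvector by a function $h$ with $h\circ\phi\approx\kappa h$ multiplies its eigenvalue by $\kappa$. For operators on $L^p$ spaces such functions come from cutoffs along orbits, as in \cite{Rid} and \cite{KO}. We need an analytic substitute that works at all distances from the boundary simultaneously.

We treat two settings together, writing $\phi$ for the selfmap of $\Omega$ in both.
\begin{itemize}
\item $\Omega=\U$, $\phi$ is of dilation type with $\dw=0$, $D(x,y)=1-x\bar y$, and $q_j(x)=1-\phi^{[j]}(x)/x$.
\item $\Omega=\Pi$, $\Re\phi(x)>\Re x$, $D(x,y)=x+\bar y$, and $q_j(x)=\phi^{[j]}(x)-x$.
\end{itemize}
In each case $D$ and $q_j$, $j\ge1$, have positive real part.

\begin{defin}
Fix $A>1$ and $j_0\ge1$. A point $x\in\Omega$ is \emph{$n$-good} if
$$
A^jD(x,x)\le|q_j(x)|\le2|D(x,\phi^{[j]}(x))|\qquad(j_0\le j\le n).
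$$
\end{defin}
When $\Omega=\Pi$, the second inequality always holds.

\begin{lemma}\label{KL}
There are $c,C>0$, depending only on $A$ and $j_0$, with the following property. For each $n\ge j_0$ there is an analytic $u:\Omega\to\ell^2$ with $\|u\|^2\le\sqrt2$ such that, for every $n$-good $x$,
$$
\|u(x)\|^2\ge c,\qquad|\langle u(x),u(\phi^{[j]}(x))\rangle|\le CA^{-j/8}\quad(0\le j\le n).
$$
\end{lemma}
\begin{proof}
Using principal roots, put
$$
Q=\Big(\sum_{j=j_0}^nA^{j/4}q_j^{-1/2}\Big)^{-1},\qquad
\mathcal K(x,y)=\frac{2\,Q(x)^{1/2}\,\overline{Q(y)^{1/2}}}{Q(x)+\overline{Q(y)}+D(x,y)^{1/2}}.
$$
The functions $q_j^{-1/2}$, $Q$, and $D^{1/2}$ take values in the sector $|\arg\zeta|\le\pi/4$, where $\Re\zeta\ge|\zeta|/\sqrt2$.

The kernel $e^{-tD}$ is positive definite for $t>0$. Hence so is
$$
e^{-\tau\sqrt D}=\int_0^\infty e^{-tD}\,\frac{\tau e^{-\tau^2/(4t)}}{\sqrt{4\pi t^3}}\,dt\qquad(\tau>0).
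$$
The reciprocal of the denominator of $\mathcal K$ is $\int_0^\infty e^{-\tau Q(x)}\overline{e^{-\tau Q(y)}}e^{-\tau\sqrt{D(x,y)}}\,d\tau$, so $\mathcal K$ is positive definite too. Thus $\mathcal K(x,y)=\langle u(x),u(y)\rangle$ for an analytic $u:\Omega\to\ell^2$, and $\mathcal K(x,x)\le|Q(x)|/\Re Q(x)\le\sqrt2$.

Let $x$ be $n$-good. Then $D(x,x)^{1/2}/|Q(x)|\le\sum_{j\ge1}A^{-j/4}$, which bounds $\mathcal K(x,x)$ below. If $j_0\le j\le n$ and $y=\phi^{[j]}(x)$, then
$$
|Q(x)|\le\sqrt2A^{-j/4}|q_j(x)|^{1/2}\le2A^{-j/4}|D(x,y)|^{1/2}.
$$
The denominator of $\mathcal K(x,y)$ has modulus at least
$$\big(|Q(y)|+|D(x,y)|^{1/2}\big)/\sqrt2\ge\sqrt2\,|Q(y)|^{1/2}|D(x,y)|^{1/4}.$$
Therefore $|\mathcal K(x,y)|\le2A^{-j/8}$. For $j<j_0$ we use $|\mathcal K|\le\sqrt2$.
\end{proof}

Let $\lambda\in\Spa(W)$, and choose unit vectors $f_i$ with $(W-\lambda)f_i\to0$. Let $m_i$ be normalized length on a circle $|z|=r_i$, or $dy/2\pi$ on a line $\Re w=x_i$. Then $\int|F|^2\,dm_i\le\|F\|^2$ for all $F\in H^2$. We take these curves so near $\partial\Omega$ that the total mass of
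$$
d\nu_i=|f_i|^2\,dm_i
$$
tends to $1$.

\begin{prop}\label{CP}
Suppose there are $A>1$, $j_0\ge1$, $k_0\ge0$, and $\beta>0$ such that for every $n$ the set
$$
E_n=\{z:\phi^{[k]}(z)\text{ is $n$-good for }k_0\le k<k_0+n\}
$$
satisfies $\limsup_i\nu_i(E_n)\ge\beta$. Then $\Spa(W)$ contains the circle $|\mu|=|\lambda|$.
\end{prop}
\begin{proof}
Fix $n\ge j_0$. Choose $i$ with $\nu_i(E_n)\ge\beta/2$ and $\|(W-\lambda)f_i\|\le1/n$, and take $u$ from Lemma~\ref{KL}. For $|\kappa|=1$ let
$$
h_\kappa=\sum_{k=k_0}^{k_0+n-1}\kappa^{-k}\,u\circ\phi^{[k]}.
$$
Then $\|h_\kappa\|\le2n$ on $\Omega$, while $\|h_\kappa\circ\phi-\kappa h_\kappa\|\le3$ because the sum telescopes. Letting $W$ act on each coordinate, we have
$$
(W-\kappa\lambda)(h_\kappa f_i)=\lambda(h_\kappa\circ\phi-\kappa h_\kappa)f_i+(h_\kappa\circ\phi)(W-\lambda)f_i,
$$
which has norm at most $3|\lambda|+2$. On the other hand, $\|h_\kappa f_i\|^2\ge nP_n(\kappa)$, where
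$$
P_n(\kappa)=\frac1n\int_{E_n}\|h_\kappa\|^2\,d\nu_i=\sum_{|j|<n}c_{n,j}\kappa^j.
$$
By Lemma~\ref{KL}, $c_{n,0}\ge c\beta/2$ and $|c_{n,j}|\le CA^{-|j|/8}$.

Hence a subsequence of $(P_n)$ converges, locally uniformly on the annulus $A^{-1/8}<|\kappa|<A^{1/8}$, to an analytic function $P\not\equiv0$. If $|\kappa|=1$ and $W-\kappa\lambda$ is bounded below, then $nP_n(\kappa)$ is bounded, so $P(\kappa)=0$. This can happen for only finitely many $\kappa$, and $\Spa(W)$ is closed.
\end{proof}

For hyperbolic symbols, circular symmetry comes from a similarity found by Cowen \cite[Section 4]{Cow}. The difficulty there is to rule out gaps. We shall use Rudin's form of Frostman's theorem \cite{Rud}: if $u\in H^\infty(\U)$ is nonconstant, then the inner factor of $u-a$ is a Blaschke product for all $a$ outside a set of logarithmic capacity zero.

\begin{prop}\label{FP}
Let $\phi$ be of hyperbolic type and not an automorphism. Then $\Sp(W)$ and $\Spe(W)$ are circular. If $\lambda\ne0$ and $W-\lambda$ is Fredholm, then $W-\lambda$ is injective, and
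$$
\|M_hW^n\|=o(|\lambda|^n)
$$
for some nonzero $h\in H^\infty(\U)$. If $W-\lambda$ is invertible, we may take $h=1$.
\end{prop}
\begin{proof}
Let $\psi$ be Valiron's map and $\alpha=1/\phi'(\dw)$. For real $t$, the function $v_t=\psi^{it}$ is invertible in $H^\infty(\U)$, and $WM_{v_t}=\alpha^{it}M_{v_t}W$. This proves circularity. Moreover $u=v_{2\pi/\log\alpha}$ is nonconstant, and $M_u$ commutes with $W$.

Let $W-\lambda$ be Fredholm; after scaling $g$ we may assume $|\lambda|=1$. The kernel of $W-\lambda$ is finite dimensional and invariant under $M_u$, which has no eigenvalues, so the kernel is trivial. The operator that $M_u$ induces on the cokernel is annihilated by a nonzero polynomial. Thus $hH^2\subseteq\ran(W-\lambda)$ for some nonzero polynomial $h$ in $u$, and $h=1$ will do if $W-\lambda$ is invertible. Conjugating by $M_{v_t}$, we see that for every $|\mu|=1$ the operator $W-\mu$ is bounded below, uniformly in $\mu$, and its range contains $hH^2$.

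Therefore $R(\mu)=(\mu-W)^{-1}M_h$ is defined and norm continuous on the unit circle, and it commutes with $W$ and $M_u$. Let $X_n$ be the mean of $\mu^{n+1}R(\mu)$ over the circle. Then $\|X_n\|\to0$ as $|n|\to\infty$, and
$$
X_{n+1}=WX_n\quad(n\ne-1),\qquad X_0-WX_{-1}=M_h.
$$
It suffices to prove that $X_{-1}=0$, for then $M_hW^n=X_n\to0$.

Let $\mathcal M=\{f:W^nf\to0\}$. By \eqref{ID} this linear manifold is invariant under all multipliers. It contains $\ran X_0$, and $X_{-1}$ vanishes on it because $X_{-1}=X_{-1-n}W^n$. Suppose that $X_{-1}\ne0$. Then $x=X_{-1}^*K_z$ is nonzero for all $z$ outside a discrete set, and it lies in
$$
\mathcal N_a=\mathcal M^\perp\cap\ker(M_u-a)^*,\qquad a=u(z).
$$
This space is invariant under the adjoint of every multiplier. For uncountably many such $a$, the inner factor of $u-a$ is a Blaschke product $B$. Multiplication by an outer function has dense range, so $M_B^*x=0$. The tails of $B$ tend to $1$ boundedly and pointwise, so $M_{B'}^*x\ne0$ for some tail $B'$. Applying the finitely many remaining factors one at a time, we reach a nonzero vector in $\mathcal N_a$ annihilated by the adjoint of a single Blaschke factor. That vector is a multiple of a kernel $K_\zeta$ with $u(\zeta)=a$. So the functions in $\mathcal M$ have uncountably many common zeros, whence $\mathcal M=\{0\}$ and $X_0=0$.

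Now $f_k=-X_{-1}z^k$ is a bounded sequence with $g\cdot(f_k\circ\phi)=hz^k$. The meromorphic function $m=f_1/f_0$ therefore satisfies $m(\phi(z))=z$ and $f_k=m^kf_0$. Boundedness of $(f_k)$ forces $|m|\le1$. Thus $\phi$ has a left inverse that is a selfmap of $\U$, and by the Schwarz-Pick lemma $\phi$ is an automorphism. This contradiction shows that $X_{-1}=0$.
\end{proof}

\section{Spectra for Symbols of Dilation and Hyperbolic Type}

We start with an interior fixed point. Passing to the subspace $z^mH^2$ is a standard device; see \cite{CM1}.

\begin{theorem}\label{DT}
Suppose that $\phi$ is of dilation type and $W=C_{g,\phi}$ is bounded. Then
$$
\Sp(W)=\{\lambda:|\lambda|\le r_e(W)\}\cup\{g(\dw)\phi'(\dw)^n:n=0,1,2,\ldots\}.
$$
The set $\Spe(W)$ is circular and contains $0$. At each point of the disc outside $\Spe(W)$, the index of $W-\lambda$ is negative.
\end{theorem}
\begin{proof}
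After a similarity, $\dw=0$. Fix $\epsilon>0$ and choose $m\ge1$ with $|g(0)\phi'(0)^m|<\epsilon$. The restriction of $W$ to $z^mH^2$ is similar to $V=C_{\gamma,\phi}$, where $\gamma=g\cdot(\phi/z)^m$. On the quotient $H^2/z^mH^2$, the operator $W$ is triangular, with diagonal entries $g(0)\phi'(0)^k$, $k<m$. So $\Sp(W)$ consists of these numbers and $\Sp(V)$, and $V$ and $W$ have the same essential spectrum and indices.

Since $|\gamma(0)|<\epsilon$, identity \eqref{ID} gives $\|V^{*n}K_z\|=o(\epsilon^n)$ for each $z$. Hence
\begin{equation}\label{NB}
f=V^nf_n\ \text{ and }\ \|f_n\|=O(\epsilon^{-n})\quad\text{imply}\quad f=0.
\end{equation}
In particular, $V$ has no eigenvalue of modulus at least $\epsilon$.

Let $\lambda\in\Spa(V)$ with $|\lambda|\ge\epsilon$, and take $f_i$ and $\nu_i$ as in Section~\ref{GR}. As $\lambda$ is not an eigenvalue, $f_i\to0$ weakly, hence uniformly on compact sets. If $S=\{z:|\phi^{[2n]}(z)|<1/2\}$, then
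$$
|\lambda|^{2n}\nu_i(S)^{1/2}\le\|(V^{2n}-\lambda^{2n})f_i\|+\|V^{2n}1\|\max_{|w|\le1/2}|f_i(w)|\longrightarrow0.
$$
With $b=|\phi'(0)|<1$, Schwarz's lemma gives $1-|\phi(z)|\ge(1-|z|^2)/(1+b|z|)$. For $|z|\ge1/2$ this is at least $a(1-|z|)$, where $a=3/(2+b)>1$. So if $|\phi^{[j]}(x)|\ge1/2$, then
$$
\tfrac12(a^j-1)D(x,x)\le|x-\phi^{[j]}(x)|\le|q_j(x)|\le2|D(x,\phi^{[j]}(x))|.
$$
Take $A=\sqrt a$, $k_0=0$, and $j_0$ large. Then $E_n$ contains the complement of $S$, and Proposition~\ref{CP} shows that $\Spa(V)$ contains the circle $|\mu|=|\lambda|$.

Thus a circle $|\mu|=r$ with $r\ge\epsilon$ either misses $\Spa(V)$ or lies in it. In the second case it lies in $\Spe(V)$, since it contains no eigenvalue. By Section~\ref{SF}, the parts of $\Sp(V)$ and $\Spe(V)$ in $|\mu|\ge\epsilon$ are circular. If the circle misses $\Sp(V)$, then \eqref{NB} shows that the Riesz projection for the outer part of the spectrum is $0$, so $r(V)<r$. Therefore
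$$
\Sp(V)\cap\{|\mu|\ge\epsilon\}=\{\epsilon\le|\mu|\le r(V)\}.
$$
If $r(V)\ge\epsilon$, the outer circle lies in $\Spa(V)$, hence in $\Spe(V)$, and $r(V)=r_e(W)$. Otherwise $r_e(W)<\epsilon$. At a Fredholm point of the displayed set, $V-\mu$ is injective but not invertible, so its index is negative. Now let $\epsilon\to0$ and use Lemma~\ref{NF}.
\end{proof}

\begin{theorem}\label{HT}
Suppose that $\phi$ is of hyperbolic type and not an automorphism, and that $W=C_{g,\phi}$ is bounded. Then
$$
\Sp(W)=\{\lambda:|\lambda|\le r(W)\}.
$$
The set $\Spe(W)$ is circular and contains $0$ and the boundary of this disc. If $g$ has a finite angular limit $g(\dw)$, then $\Spe(W)$ contains the disc $|\lambda|\le|g(\dw)|\phi'(\dw)^{-1/2}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{NF}, $0\in\Spe(W)$. If $\lambda\notin\Sp(W)$, then $\|W^n\|=o(|\lambda|^n)$ by Proposition~\ref{FP}, so $|\lambda|>r(W)$. This gives the formula. At a Fredholm point of the boundary circle, $W-\lambda$ would be injective of index $0$, hence invertible, so there is no such point.

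Now let $W-\lambda$ be Fredholm, and take $h$ from Proposition~\ref{FP}. For all but countably many $z$, we have $h(z)\ne0$ and $g_n(z)\ne0$ for every $n$. For such $z$,
$$
\|(M_hW^n)^*K_z\|^{1/n}=\big(|h(z)g_n(z)|\,\|K_{\phi^{[n]}(z)}\|\big)^{1/n}\longrightarrow|g(\dw)|\phi'(\dw)^{-1/2}.
$$
This limit is at most $|\lambda|$. Since $\Spe(W)$ is closed, the last assertion follows.
\end{proof}

\begin{cor}\label{HC}
Let $\phi$ be as in Theorem~\ref{HT}. Let $g\in H^\infty(\U)$ have angular limit $g(\dw)$, and suppose that $\limsup\|g_n\|_\infty^{1/n}\le|g(\dw)|$. Then
$$
\Sp(W)=\Spe(W)=\{\lambda:|\lambda|\le|g(\dw)|\phi'(\dw)^{-1/2}\}.
$$
\end{cor}
\begin{proof}
We have $\|W^n\|\le\|g_n\|_\infty\|C_\phi^n\|$, so $r(W)\le|g(\dw)|\phi'(\dw)^{-1/2}$. Apply Theorem~\ref{HT}.
\end{proof}

The hypothesis holds if $\phi^{[n]}\to\dw$ uniformly and $g$ is continuous at $\dw$, which covers the situations of \cite{B1} and \cite{CKTT}. It also holds, with no condition on $\phi$, if $|g(\dw)|=\|g\|_\infty$.

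The two formulas for $\Sp(W)$ remain true, with the same proofs, on the Bergman space $A^2(\U)$. In Proposition~\ref{CP} one takes $m_i$ to be normalized area measure. The remaining arguments use only properties that the two spaces share: bounded analytic functions are multipliers, automorphisms induce invertible composition operators, polynomials are dense, zeros can be divided out, and $k_z\to0$ weakly as $|z|\to1$. This has a consequence for unweighted operators.

\begin{cor}
Suppose that $\phi$ is not an automorphism and that $C_\phi$ is bounded on the Dirichlet space. If $\phi$ is of dilation type, the spectrum of $C_\phi$ there is $\{|\lambda|\le r_e(C_\phi)\}\cup\{\phi'(\dw)^n:n\ge0\}$. If $\phi$ is of hyperbolic type, it is a closed disc centered at $0$, of radius at least $1$.
\end{cor}
\begin{proof}
Differentiation identifies the Dirichlet space modulo constants with $A^2(\U)$, and $C_\phi$ with $W=C_{\phi',\phi}$. So $\Sp(C_\phi)=\{1\}\cup\Sp(W)$. It remains to see that $r(W)\ge1$ in the hyperbolic case. Here $\|W^{*n}k_z\|$ is the hyperbolic derivative of $\phi^{[n]}$ at $z$. Because $\psi\circ\phi^{[n]}$ is a positive multiple of $\psi$, this is at least the hyperbolic derivative of $\psi$ at $z$, which is positive for some $z$.
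\end{proof}

We return to $H^2(\U)$. The next statement is known in many cases \cite{GZ1,Gu2,HLNS,KO}, and the general proof is short.

\begin{theorem}\label{AT}
Let $\phi$ be an automorphism of infinite order and let $g\in H^\infty(\U)$. If $1/g\in H^\infty(\U)$, then $\Sp(W)=\{1/r(W^{-1})\le|\lambda|\le r(W)\}$. Otherwise $\Sp(W)=\{|\lambda|\le r(W)\}$.
\end{theorem}
\begin{proof}
If $M_v$ is bounded below and $v\circ\phi=\kappa v$, then $\kappa\Spa(W)\subseteq\Spa(W)$. For $v$ we take $\psi^{it}$, a singular inner function with its mass at the fixed point, or a Blaschke factor, according as $\phi$ is hyperbolic, parabolic, or elliptic. It follows that $\Spa(W)$, and hence $\Sp(W)$, is circular.

Let the circle $|\lambda|=r$ miss $\Sp(W)$, and let $P$ be as in Section~\ref{SF}. By \eqref{ID}, $\ker P=\{f:\|W^nf\|=o(r^n)\}$ is invariant under $M_z$. If $f=W^nf_n\in\ran P$, then
$$(I-P)(zf)=W^n(I-P)\big((\phi^{-1})^{[n]}f_n\big)\to0,$$
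so $\ran P$ is invariant too. Thus $P$ commutes with $M_z$ and is multiplication by an idempotent function. Hence $P$ is $0$ or $I$, and $\Sp(W)$ is a disc or an annulus. Finally, $W=M_gC_\phi$ is invertible exactly when $1/g$ is bounded.
\end{proof}

\begin{remark}
If $\phi$ has finite order $N$, then $W^N=M_{g_N}$. The restriction of $W$ to the functions vanishing at the fixed point is similar to $\kappa W$, with $\kappa$ a primitive $N$-th root of unity. So $\kappa\Sp(W)\subseteq\Sp(W)$, and $\Sp(W)$ is the set of $N$-th roots of points in the closure of $g_N(\U)$.
\end{remark}

For the operators of \cite{B1}, the discs in Theorems~\ref{DT} and~\ref{HT} lie in the essential spectrum. In general they do not.

\begin{theorem}\label{GT}
There are $g\in H^\infty(\U)$, a non-automorphism $\phi$, and $r>0$ such that $C_{g,\phi}-\lambda$ is Fredholm of index $-1$ for $|\lambda|=r$. Thus $\Spe(C_{g,\phi})$ has an annular gap that lies in $\Sp(C_{g,\phi})$. The symbol may be chosen of dilation type or of hyperbolic type.
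\end{theorem}
\begin{proof}
We work on $\Pi$. Let $\eta>0$ be small and put $d_n=\eta^n$. All implied constants are absolute.

\emph{The symbol.} Let $\Phi_0(w)$ be $2w$ or $2w/(1+w^2)$. The function $b(\xi)=\sqrt{\xi^2+1}-\xi$ maps $\Pi$ into $\Pi\cap\U$ and is continuous up to the boundary. It is imaginary on the imaginary axis outside $(-i,i)$. Also $b(\xi)=1+O(|\xi|)$ near $0$, while $b=O(|\xi|^{-1})$ and $b'=O(|\xi|^{-2})$ for $|\xi|\ge2$. Starting from $y_0=1/10$, we shall choose $y_n\in[y_{n-1}/3,2y_{n-1}/3]$, so that $\sum_{n\ge1}d_n^2/y_n^2=O(\eta^2)$. Put
$$
B_n(w)=d_n\left[b\Big(\frac{w-iy_n}{d_n}\Big)-b\Big(\frac{-iy_n}{d_n}\Big)\right],\qquad\Phi=\Phi_0+\sum_{n\ge1}B_n.
$$
Then $\Re B_n>0$, $|B_n|\le2d_n$, $B_n(0)=0$, and $B_n'(w)=O(d_n^2/y_n^2)$ for $|w-iy_n|\ge y_n/4$. For $0<y\le2y_{n-1}/3$, the quotient $\big(\Phi_0(iy)+\sum_{m<n}B_m(iy)\big)/(iy)$ is therefore real and within $1/10$ of $2$. So we can choose $y_n$ with
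$$\Phi_0(iy_n)+\sum_{m<n}B_m(iy_n)=iy_{n-1}.$$
With $z_n=iy_n+d_{n+1}$, it follows that
\begin{equation}\label{LOC}
\Phi(iy_n+i\tau d_n)=z_{n-1}+O\big(d_n(|\tau|+\eta)\big)\qquad(-1\le\tau\le1).
\end{equation}
In particular $\Phi$ is not an automorphism. Since $\Phi-\Phi_0=O(\eta)$, the first choice of $\Phi_0$ makes $\Phi$ hyperbolic, and the second gives it a fixed point near $1$.

Choose an absolute $c>0$ such that $\Phi$ maps $I_n=\{iy:|y-y_n|\le cd_n\}$ into the disc $|w-z_{n-1}|\le d_n/4$. For $F\in H^2(\Pi)$, let $F_n^*$ be the maximum of $|F|$ on $|w-z_{n-1}|\le d_n/2$. The nontangential maximal theorem gives $\sum d_n(F_n^*)^2\le C\|F\|^2$.

\emph{The weight.} Let $\Gamma_n(w)=\big(2d_{n+1}/(w+\bar z_n)\big)^2$ and $G=\sum_{n\ge1}\Gamma_n$. Then $\Gamma_n(z_n)=1$ and $|\Gamma_n(iy_n+i\tau d_n)|=4\eta^2/(\eta^2+\tau^2)$. Write $\chi_n$ for the indicator of the complement of $I_n$. On the imaginary axis,
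$$
\sum|\Gamma_n|\le\frac{C}{1+|y|},\qquad\sum\chi_n|\Gamma_n|\le\frac{C\eta^2}{1+|y|},
$$
because at most one $n$ has $|y-y_n|<y_n/10$. Moreover $\int|\Gamma_n|\,dy\le C\eta d_n$ and $\int\chi_n|\Gamma_n|\,dy\le C\eta^2d_n$. The first bound shows that the weight $g$ corresponding to $G$ is bounded.

\emph{Comparison with a shift.} Define $V:H^2(\Pi)\to\ell^2$ and $U:\ell^2\to H^2(\Pi)$ by
$$
VF=\big(d_n^{1/2}F(z_{n-1})\big)_{n\ge1},\qquad Ua=\sum a_nd_n^{-1/2}\Gamma_n.
$$
Then $\|V\|\le C$, and $\|U\|\le C\eta^{1/2}$ by the Cauchy-Schwarz inequality. Put $E=W-UV$. On the axis, $EF$ equals
$$
\sum(1-\chi_n)\Gamma_n\big(F\circ\Phi-F(z_{n-1})\big)+(F\circ\Phi)\sum\chi_n\Gamma_n-\sum F(z_{n-1})\chi_n\Gamma_n.
$$
The terms of the first sum have disjoint supports. By \eqref{LOC} and Cauchy's estimate, the $n$-th has squared norm at most
$$C(F_n^*)^2d_n\int\frac{\eta^4(|\tau|+\eta)^2}{(\eta^2+\tau^2)^2}\,d\tau\le C\eta^3d_n(F_n^*)^2.$$
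Littlewood's theorem gives $\int|F\circ\Phi|^2(1+y^2)^{-1}dy\le C\|F\|^2$, so the second part has norm at most $C\eta^2\|F\|$. So does the third, by the Cauchy-Schwarz inequality. Thus $\|E\|\le C\eta^{3/2}$.

The $(m,n)$ entry of $VU$ is $(d_m/d_n)^{1/2}\Gamma_n(z_{m-1})$. It equals $\eta^{1/2}$ if $m=n+1$, and otherwise is $O(\eta^2d_m^{1/2}d_n^{3/2}y_n^{-2})$. So $VU=\eta^{1/2}S+O(\eta^4)$, where $S$ is the unilateral shift. Let $|\lambda|=\eta^{1/2}/2$. Then $\lambda-E$ is invertible, and
$$\lambda-W=(\lambda-E)\big(I-(\lambda-E)^{-1}UV\big).$$
Operators $I-XY$ and $I-YX$ are Fredholm together, with equal indices, and
$$
I-V(\lambda-E)^{-1}U=I-(\eta^{1/2}/\lambda)S+O(\eta).
$$
As $|\eta^{1/2}/\lambda|=2$, this operator is Fredholm of index $-1$ for small $\eta$. A nonzero index forces $|\lambda|<r_e(W)$, and $0\in\Spe(W)$, so the circle lies in a gap.
\end{proof}

\section{Spectra for Symbols of Parabolic Type}

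In this section $\phi$ is of parabolic type and not an automorphism. We rotate so that $\dw=1$ and use the notation of Section~\ref{HP}. Then $\Re p>0$, and $s(x)\to0$ as $x\to+\infty$ along the real axis.

\begin{defin}
The \emph{spiral set} $\Sigma$ of $W$ consists of all limits of convergent sequences
$$
g(T^{-1}(w_n))\,e^{-t_np(w_n)},\qquad\text{where }t_n\ge0\text{ and }s(w_n)\to0.
$$
\end{defin}

By \eqref{KG}, $G$ is bounded where $s\le1$, and $|(\Phi+1)/(w+1)-1|\le s$. So we may replace $g\circ T^{-1}$ by $G$ in the definition. The set $\Sigma$ is compact and contains $0$. If $\lambda\in\Sigma$ arises from $(w_n)$ and $c$ is a limit point of $p(w_n)/|p(w_n)|$, then $\lambda e^{-tc}\in\Sigma$ for all $t\ge0$. When $\Re c=0$ more is true:
\begin{equation}\label{TS}
s(w_n)\to0,\quad\frac{\Re p(w_n)}{|p(w_n)|}\to0,\quad\liminf|G(w_n)|\ge r\quad\Longrightarrow\quad\{|\lambda|\le r\}\subseteq\Sigma.
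\end{equation}
Indeed, the spirals $t\mapsto G(w_n)e^{-tp(w_n)}$ then run into $0$ ever more tightly. Thus $\Sigma$ is a union of logarithmic spirals ending at $0$, where we count radial segments as spirals.

Let $\Delta$ be the smallest closed disc centered at $0$ that contains every circle about $0$ lying in $\Sp(W)$. It may reduce to $\{0\}$.

\begin{theorem}\label{PT}
Suppose that $\phi$ is of parabolic type and not an automorphism, and that $W=C_{g,\phi}$ is bounded. Then $\Spa(W)\subseteq\Sigma\cup\Delta$, and
$$
\hull\Sp(W)=\hull(\Sigma\cup\Delta).
$$
If
\begin{equation}\label{US}
\sup_{w\in\Pi}s(\Phi^{[k]}(w))\to0\qquad(k\to\infty),
\end{equation}
then $\Delta$ may be omitted from both statements.
\end{theorem}

The proof needs a lemma and a proposition. For $t\ge0$ put $W_t=M_{e^{-tp}}W$. Since $WM_{e^{-tw}}=M_{e^{-tw}}W_t$, the operator $W_t$ is unitarily equivalent to the restriction of $W$ to $e^{-tw}H^2(\Pi)$. The inner functions $e^{-tw}$ are those that appear in Cowen's study of translations \cite[Section 6]{Cow}.

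\begin{lemma}\label{SL}
If $W_t-\mu$ is invertible for all $t\ge0$, with uniformly bounded inverses, then $\mu\notin\Sigma$.
\end{lemma}
\begin{proof}
We have
$$
\|(W_t-\mu)^*k_w\|\le|G(w)e^{-tp(w)}-\mu|+|G(w)|\,\frac{\|K_{\Phi(w)}-K_w\|}{\|K_w\|}.
$$
The left side is bounded away from $0$, and the last term tends to $0$ with $s(w)$.
\end{proof}

\begin{prop}\label{PP}
Let $\lambda\in\Spa(W)$. Then either $\lambda\in\Sigma$, or else \eqref{US} fails and $\Sp(W)$ contains a circle about $0$ of radius at least $|\lambda|$.
\end{prop}
\begin{proof}
We may assume $\lambda\ne0$. Take $f_i$ and $\nu_i$ as in Section~\ref{GR}, and write $z_k=\Phi^{[k]}(z)$. Let $Y(\epsilon,L)$ be the set of points within hyperbolic distance $L$ of a point where $s<\epsilon$.

\medskip\noindent\emph{Case 1: there is $\epsilon\in(0,1/2)$ such that $\nu_i\{z:z_k\in Y(\epsilon,L)\}\to0$ for all $k$ and $L$.}
Then \eqref{US} fails. We check the hypothesis of Proposition~\ref{CP}.

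Suppose first that $\nu_i\{d(z_k,z_{k+m})\le L\}\to0$ for all $k\ge0$, $m\ge1$, and $L$. Since $\Re z_{k+m}\ge\Re z_k$, the ratio $|z_{k+m}-z_k|/\Re z_k$ is then large outside a set of vanishing mass. The hypothesis holds with $A=2$, $j_0=1$, and $k_0=0$.

Otherwise there are $k_0,m,L$ such that $Z=\{z:d(z_{k_0},z_{k_0+m})\le L\}$ has $\beta=\limsup\nu_i(Z)>0$. For $z\in Z$ and $k\ge k_0$, the Schwarz-Pick lemma gives $|z_{k+m}-z_k|\le C_L\Re z_k$. Let $\eta=\epsilon/4$, and suppose that $\Re z_{k+m}\le(1+\eta)\Re z_k$. Then $\delta(z_k)\le\eta$, and $s(z_k)\le2C_L$ by Lemma~\ref{GL}(b). By Lemma~\ref{GL}(c), $z_k\in Y(\epsilon,L')$, where $L'$ depends only on $L$ and $\epsilon$. So, for fixed $n$, all $z\in Z$ outside a set of vanishing mass satisfy
$$\Re z_{k+m}>(1+\eta)\Re z_k\qquad(k_0\le k\le k_0+2n).$$
For these $z$, and for $k_0\le k<k_0+n$ and $j\le n$,
$$
|z_{k+j}-z_k|\ge\big((1+\eta)^{\lfloor j/m\rfloor}-1\big)\Re z_k.
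$$
The hypothesis holds with $A=(1+\eta)^{1/(2m)}$ and $j_0$ large. In both situations, $\Sp(W)$ contains the circle of radius $|\lambda|$.

\medskip\noindent\emph{Case 2: for every small $\epsilon$ there are $k$ and $L$ with $\limsup\nu_i\{z:z_k\in Y(\epsilon,L)\}>0$.}

\emph{Step 1: a limiting eigenfunction.} Fix $\epsilon$, and pass to a subsequence on which these masses exceed some $\beta>0$. Let $r_i=(W-\lambda)f_i$ and $\tau_i=\|r_i\|+1/i$. Let $H_i\in H^2(\Pi)$ have as its real part the Poisson integral of $|f_i|+|r_i|/\tau_i$. Then $\|H_i\|\le4$, and on $\Pi$ we have $|f_i|\le\Re H_i$ and $|r_i|\le\tau_i\Re H_i$. By Chebyshev's inequality, for a suitable $C$,
$$
\nu_i\{|W^kH_i|>C|f_i|\}<\beta/2,\qquad\nu_i\{|W^kf_i|<|\lambda|^k|f_i|/2\}\to0.
$$
So for large $i$ there is a point $z$ outside both sets with $f_i(z)\ne0$ and $z_k\in Y(\epsilon,L)$. Cancel the factor $G_k(z)$ from $W^kH_i$ and $W^kf_i$. The point $a_i=z_k$ then satisfies $f_i(a_i)\ne0$ and $|H_i(a_i)|\le C'|f_i(a_i)|$, with $C'$ independent of $i$.

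Choose $b_i$ with $d(a_i,b_i)\le L$ and $s(b_i)<\epsilon$, and let $\alpha_i(\xi)=\sqrt{-1}\,\Im b_i+\xi\Re b_i$. By Harnack's inequality and \eqref{KG}, along a subsequence we have the locally uniform limits
$$
\alpha_i^{-1}\circ\Phi\circ\alpha_i\to\Psi,\qquad G\circ\alpha_i\to\Gamma,\qquad\frac{f_i\circ\alpha_i}{f_i(a_i)}\to F,\qquad\frac{r_i\circ\alpha_i}{f_i(a_i)}\to0.
$$
Here $\Re\Psi(\xi)\ge\Re\xi$ and $|\Psi(1)-1|\le\epsilon$. The function $F$ takes the value $1$ somewhere within distance $L$ of $1$, it is $O(e^{d(\xi,1)})$, and
$$
\Gamma\cdot(F\circ\Psi)=\lambda F.
$$
Every finite piece of an orbit of $\Psi$, with the values of $\Gamma$ on it, is a limit of rescaled pieces of orbits of $\Phi$, with the values of $G$ on them. In particular, the bound in \eqref{KG} holds for $(\Gamma,\Psi)$.

\emph{Step 2: an extremal point.} Put $N=\epsilon^{-1/2}$ and $v(\xi)=\Re\xi/|\xi+1|^2$. Both $e^{d(\xi,1)}$ and $\Re\xi$ are at most $1/v(\xi)$. So for $N>3/2$ the function
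\begin{equation}\label{EX}
|F(\xi)|\,(\Re\xi)^{1/2}\,v(\xi)^N
\end{equation}
attains a positive maximum, at a point we now call $z$. Write
$$
z_n=\Psi^{[n]}(z),\qquad E=\frac{\Re z_n}{\Re z}-1,\qquad\gamma_n=\prod_{j<n}|\Gamma(z_j)|\cdot\Big(\frac{\Re z}{\Re z_n}\Big)^{1/2}.
$$
The eigenvalue equation and maximality give
\begin{equation}\label{MX}
|\lambda|^n\big(v(z_n)/v(z)\big)^N\le\gamma_n\le\|W\|^n.
\end{equation}
We now estimate for fixed $n$ as $\epsilon\to0$. The implied constants depend only on $n$, $\lambda$, and $\|W\|$. By the Schwarz-Pick lemma, $\Psi^{[n]}(1)-1=O(N^{-2})$. Lemma~\ref{GL}(a), applied to $\Psi^{[n]}$ at $z$ and $1$, gives
$$
|z_n-z|/|z+1|=O\big(N^{-2}+N^{-1}\sqrt E\,\big).
$$
By \eqref{MX}, $v(z_n)/v(z)=(1+E)|z+1|^2/|z_n+1|^2$ is at most $1+O(1/N)$. Hence $\sqrt{1+E}\le1+O(1/N)+O(1/N)\sqrt{1+E}$. Solving for $E$ and then using \eqref{MX} again, we obtain
\begin{equation}\label{ES}
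\frac{\Re z_n}{\Re z}=1+O\Big(\frac1N\Big),\qquad\frac{|z_n-z|}{|z+1|}=O(N^{-3/2}),\qquad\gamma_n\ge|\lambda|^n(1-o(1)).
\end{equation}

\emph{Step 3: letting $\epsilon\to0$.} Put $\rho=z_1-z$ and $\sigma=|\rho|/\Re z$. If $\rho=0$ for some $\epsilon$, then $\Gamma(z)=\lambda$ and so $\lambda\in\Sigma$. Otherwise choose a sequence $\epsilon\to0$ along which $\sigma\to\sigma_0\in[0,\infty]$ and $\rho/|\rho|\to c$. There are three possibilities.

(i) $\sigma_0=0$ and $\Re c>0$. By \eqref{ES}, $N\sigma=O(1)$ and $N|\rho|/|z+1|\to0$. Put $t=(N+\frac12)/\Re z$. For $|\xi|\le2$, maximality in \eqref{EX} gives
$$
\left|\frac{F(z+|\rho|\xi)}{F(z)}\right|\le(1+\sigma\Re\xi)^{-N-1/2}\left|1+\frac{|\rho|\xi}{z+1}\right|^{2N}=|e^{-t|\rho|\xi}|\,(1+o(1)).
$$
So the analytic function $e^{t|\rho|\xi}F(z+|\rho|\xi)/F(z)$ is bounded by $1+o(1)$ and equals $1$ at $\xi=0$. It therefore tends to $1$ uniformly on $|\xi|\le1$. Taking $\xi=\rho/|\rho|$, we find
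$$
\lambda=\Gamma(z)F(z+\rho)/F(z)=\Gamma(z)e^{-t\rho}(1+o(1)).
$$
By the end of Step 1, $\lambda\in\Sigma$.

(ii) $\sigma_0=0$ and $\Re c=0$. Since $|\Gamma(z)|\ge\gamma_1\ge|\lambda|-o(1)$, Step 1 and \eqref{TS} show that $\lambda\in\Sigma$.

(iii) $\sigma_0>0$. By \eqref{ES} and Lemma~\ref{GL}(b), $\Re c=0$ and $z_n=z+n\rho(1+o(1))$ for each $n$. Step 1 and a diagonal argument give a sequence of orbits $(w_n)_{n\ge0}$ of $\Phi$ with the same asymptotics. Along this sequence $s(w_n)\to\sigma_0$ for each $n$, so \eqref{US} fails. We may also assume that the scalars in $W^*k_{w_n}=\theta_nk_{w_{n+1}}$ converge. Their limits, still denoted $\theta_n$, satisfy $|\theta_n|\le\|W\|$ and $|\theta_0\cdots\theta_{n-1}|\ge|\lambda|^n$. Finally,
$$
\langle k_{w_m},k_{w_n}\rangle\to\big(1+(n-m)c\sigma_0/2\big)^{-1},
$$
where the limit is to be read as the identity matrix if $\sigma_0=\infty$. For finite $\sigma_0$ it is the Gram matrix of the normalized kernels at the interpolating sequence $(1+nc\sigma_0)$. In either case it is bounded and invertible on $\ell^2$.

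The unilateral shift with weights $\theta_n$ has spectral radius $r\ge|\lambda|$. Its spectrum is circular, so each point of modulus $r$ is an approximate eigenvalue, with finitely supported approximate eigenvectors. Replacing the $n$-th basis vector by $k_{w_n}$ turns these into approximate eigenvectors of $W^*$. Hence $\Sp(W)$ contains the circle of radius $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PT}]
Proposition~\ref{PP} gives $\Spa(W)\subseteq\Sigma\cup\Delta$, and $\Spa(W)\subseteq\Sigma$ under \eqref{US}. If $\mu\notin\hull\Sp(W)$, then $(W-\mu)^{-1}$ preserves each subspace $e^{-tw}H^2(\Pi)$, so $\mu\notin\Sigma$ by Lemma~\ref{SL}. Thus $\Sigma\cup\Delta\subseteq\hull\Sp(W)$. Since $\Spa(W)$ contains the boundary of $\Sp(W)$, the hulls agree.
\end{proof}

For a large class of symbols the holes can be decided as well. We call $\phi$ \emph{quasi-parabolic} if $p$ is bounded and $\inf_\Pi\Re(p\circ\Phi)>0$. The name is G\"ul's \cite{Gul}; he assumed $\inf_\Pi\Re p>0$ and found the essential spectrum of $C_\phi$ when $p$ is quasicontinuous on the boundary. An essentially linear fractional map of parabolic type is quasi-parabolic in our sense. For such a map, $\Phi$ is bounded on bounded sets, $\Re\Phi$ is bounded away from $0$, and $p(w)\to\phi''(1)\in\Pi$ as $|w|\to\infty$; see \cite[Section 2.5]{B1}.

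\begin{theorem}\label{QPT}
Suppose that $\phi$ is quasi-parabolic and $W=C_{g,\phi}$ is bounded. Let $\mathcal C$ be the set of limit points of $\big(g(T^{-1}(w)),p(w)\big)$ as $\Re w\to\infty$. Then
$$
\Sp(W)=\Spa(W)=\Sigma=\{0\}\cup\{\gamma e^{-ta}:(\gamma,a)\in\mathcal C,\ t\ge0\}.
$$
\end{theorem}
\begin{proof}
Let $c=\inf\Re(p\circ\Phi)$. Then $\Re\Phi^{[k]}\ge(k-1)c$, so \eqref{US} holds and $\Spa(W)\subseteq\Sigma$.

Let $\mu\notin\Spa(W)$. Then $W_t-\mu$ is bounded below, uniformly in $t$. Since $\|W_t^2\|\le e^{-tc}\|W\|^2$, we must have $\mu\ne0$, and $W_t-\mu$ is invertible for large $t$. The map $t\mapsto W_t$ is norm continuous because $p$ is bounded, so the index of $W_t-\mu$ is constant. Hence all these operators are invertible. Thus $\mu\notin\Sp(W)$, and $\mu\notin\Sigma$ by Lemma~\ref{SL}. This proves the first two equalities.

If $\Re w\to\infty$, then $s(w)\to0$. Conversely, if $s(w)\to0$, then $s(\Phi(w))\to0$ by the Schwarz-Pick lemma, and $p(\Phi(w))-p(w)\to0$ by Lemma~\ref{GL}(a). So $\liminf\Re p(w)\ge c$ and $\Re w\to\infty$. The last equality follows.
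\end{proof}

If $\phi$ is essentially linear fractional and $g\in H^\infty(\U)$ is continuous at $1$, we obtain the spiral $\{g(1)e^{-t\phi''(1)}:t\ge0\}\cup\{0\}$. Thus the extra hypotheses on $\phi$ in the parabolic theorem of \cite[Section 5]{B1} are unnecessary. For a discontinuous weight, take $\phi(z)=(1+z)/(3-z)$, so that $p=1$, and $g(z)=(1-z)^i$. The limit values of $g$ fill the annulus $e^{-\pi/2}\le|\gamma|\le e^{\pi/2}$. So the spectrum is the disc $|\lambda|\le e^{\pi/2}$, although $|g|=1$ on the radius ending at $1$.

\begin{theorem}\label{RT}
A nonempty compact set $E$ is the spectrum of a bounded operator $C_{g,\phi}$ with quasi-parabolic symbol if and only if there is $\theta_0<\pi/2$ with the following property: for every $\lambda\in E$, the set $E$ contains a spiral $\{\lambda\exp(-te^{i\theta}):t\ge0\}$ with $|\theta|\le\theta_0$. The weight may be taken bounded.
\end{theorem}
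\begin{proof}
Necessity follows from Theorem~\ref{QPT}, since the numbers $a$ occurring there lie in a compact subset of $\Pi$. If $E=\{0\}$, take $p=1$ and $g(z)=1-z$.

Otherwise let $\mathcal P$ be the compact set of pairs $(\lambda,\theta)$, $|\theta|\le\theta_0$, whose spiral lies in $E$. Each point of $\mathcal P$ is joined to $(0,0)$ by a rectifiable path in $\mathcal P$: follow the spiral to $0$, then vary $\theta$. So there is a Lipschitz path $x\mapsto(\lambda(x),\theta(x))$ in $\mathcal P$, defined for all real $x$, whose cluster set at $+\infty$ is $\mathcal P$. We may make its speed as small as we please, and tending to $0$ at $+\infty$.

Convolving with $\pi^{-1/2}e^{-x^2}$ gives entire functions $\tilde\lambda$ and $\tilde\theta$. For $|y|\le\pi/2$, the differences $\tilde\lambda(x+iy)-\lambda(x)$ and $\tilde\theta(x+iy)-\theta(x)$ are uniformly small, and they tend uniformly to $0$ as $x\to+\infty$. Put
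$$
g(T^{-1}(w))=\tilde\lambda(\log(w+1)),\qquad p(w)=\exp\big(i\tilde\theta(\log(w+1))\big).
$$
Both functions are bounded, $\inf\Re p>0$, and $\mathcal C=\{(\lambda,e^{i\theta}):(\lambda,\theta)\in\mathcal P\}$. By Theorem~\ref{QPT}, the spectrum is $E$.
\end{proof}

For example, $[0,1]\cup\{e^{-(1+i)t}:t\ge0\}$ is a spectrum, and its complement has infinitely many components. So $\hull\Sp(W)$ cannot be replaced by $\Sp(W)$ in the formula of Theorem~\ref{PT}.

\section{Open Questions}

The results above suggest the following problems.
\begin{enumerate}
\item For a general parabolic symbol, which points of $\hull(\Sigma\cup\Delta)$ belong to $\Sp(W)$? Is there a formula for the radius of $\Delta$ in terms of the growth of $W^n$ along orbits whose steps stay large?
\item Which circular sets occur as $\Spe(W)$ in Theorems~\ref{DT} and~\ref{HT}? Can the gaps accumulate anywhere other than at the edge of a central disc contained in $\Spe(W)$?
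\item Can a gap occur when the weight is continuous on the closed disc?
\end{enumerate}

\end{document}
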